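\documentclass[aps,pre,twocolumn]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Negative pressure and the nonlinear stability windows of plane waves in media with higher-order Kerr responses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A plane wave of amplitude $A$ in a medium with local nonlinear response $F$ is linearly stable when $F'(A)<0$. We study the full nonlinear Schr\"odinger equation, for all propagation distances and for perturbations that are small per unit area, and prove that a second condition is necessary: $\int_0^A a^2F'(a)\,da\le0$. When it fails, every nearly uniform field in a wide hard-wall guide breaks up, within a distance at most proportional to the width. For all media with a single change from focusing to defocusing this condition is also sufficient, which gives the exact nonlinear threshold. We bound the area that turns dark near this threshold within a factor of two, and prove unbounded growth of the disturbance created by one phase step on the infinite line. For higher-order Kerr responses the linear stability windows shrink, and one of them can disappear.
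\end{abstract}

\maketitle

\section{Introduction}

Modulational instability (MI) is the break-up of a plane wave (PW) by the nonlinear amplification of its own imperfections. Since the work of Bespalov and Talanov~\cite{BT}, it has usually been diagnosed by linearizing the nonlinear Schr\"odinger equation (NLSE). Novoa, Tommasini and N\'ovoa-L\'opez~\cite{NTN} did so for an arbitrary local response $F(|\Psi|)$, obtaining the stability condition $F'(A)<0$ for a PW of amplitude $A$. For higher-order Kerr (HOKE) responses~\cite{Loriot} they found up to two separate stability windows.

The nonlinear theory supports this criterion for perturbations of small \emph{total} energy. Orbital stability is known in one dimension~\cite{Zhidkov}. In three dimensions, small perturbations give global solutions for general subcritical responses~\cite{AHM}, and small, suitably localized ones disperse in the cubic-quintic (CQ) model~\cite{KMV2}. Larger perturbations of that model are controlled by the energy only in part of the linear window~\cite{KMV1}. In the rest, the available bound grows exponentially~\cite{KOPV}. However, the energy carried by a background of noise, or by the edge of a guide, increases with the size of the system. Such perturbations are small only per unit area.

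On the other hand, media with competing nonlinearities behave like liquids~\cite{JR,Michinel}, and a linearly stable PW can be a metastable state of negative pressure. Such backgrounds support unstable stationary bubbles~\cite{Barashenkov,deBouard}. Cavitation in flows and the expansion of vortex cores have also been studied in these models~\cite{JPR,Berloff}. These works concern particular solutions or simulations. Metastability by itself does not imply break-up, because the NLSE is conservative and reversible and need not approach a state of lower energy. To our knowledge, it has not been proved that a linearly stable PW is destroyed over a finite fraction of the medium.

In this paper we give such a proof. In Sec.~II we derive a sufficient condition for nonlinear stability, Eq.~\eqref{maxwell}, and our main result, the break-up estimate~\eqref{main} for every PW of negative pressure. Together they give the exact threshold~\eqref{threshold} for a large class of responses. In Sec.~III we apply them to the models of Ref.~\cite{NTN}. In Sec.~IV we estimate the area that turns dark and treat media without walls. No linearization of the dynamics is used.

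\section{General theory}

\subsection{The NLSE, its pressure and stability in the mean}

We consider the equation
\begin{equation}\label{NLSE}
i\partial_\eta\Psi+\tfrac12\nabla^2\Psi+F(|\Psi|)\Psi=0
\end{equation}
in $n\le3$ transverse dimensions, with PW solutions $Ae^{iF(A)\eta}$, $A>0$. The real function $F$ is continuous on $[0,\infty)$ and $C^2$ on $(0,\infty)$, and $aF'(a)$ is bounded near $a=0$. The medium is defocusing at high intensity: $F(a)/a^{2m}$ has a finite negative limit as $a\to\infty$, for some $m>0$.

Until Sec.~IV\,B, the field is confined to the domain $\Omega_L=L\Omega$ and vanishes on its boundary. Here $\Omega$ is a cube or any smooth, bounded, connected domain, and $L$ is the width. This describes a hard-wall guide or a condensate in a box trap.

Solutions are continuous in $\eta$ with values in $H^2\cap H^1_0$, and $C^1$ with values in $L^2$. They exist for all $\eta$ when $F$ is a polynomial in $|\Psi|^2$ and $n\le2$. Indeed, the conservation laws below bound the $H^1$ norm, which controls the local existence time. For $n=2$ this follows from the estimates of Refs.~\cite{Bourgain,Anton}, applied to each power in $F$. In the remaining cases our estimates hold as long as the solution exists, and our statements on stability presuppose global existence.

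Write $a=|\Psi|$, $\rho=a^2$ and $\rho_0=A^2$. We introduce the energy density, the pressure, and the energy measured from the tangent line at $\rho_0$:
\begin{align}
G(\rho)&=-\int_0^\rho F(\sqrt r)\,dr,\qquad p(\rho)=\rho G'(\rho)-G(\rho),\nonumber\\
U(\rho)&=G(\rho)-G(\rho_0)-G'(\rho_0)(\rho-\rho_0).
\end{align}
Since $p(0)=0$ and $p'=\rho G''$, the pressure of the PW is
\begin{equation}\label{p0}
p_0\equiv p(A^2)=-\int_0^A a^2F'(a)\,da .
\end{equation}
The linear criterion of Ref.~\cite{NTN} reads $p'(\rho_0)>0$. It says nothing about the sign of $p_0$.

Let $\langle\cdot\rangle$ be the average over $\Omega_L$. Conservation of power and energy implies that
\begin{equation}
\langle\rho\rangle\quad\text{and}\quad H=\left\langle\tfrac12|\nabla\Psi|^2+U(\rho)\right\rangle
\end{equation}
are independent of $\eta$. We measure the deviation from the PW by
\begin{equation}
\sigma=\langle(a-A)^2\rangle,\qquad
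D=\left\langle\tfrac12|\nabla\Psi|^2+|U(\rho)|\right\rangle+\sigma .
\end{equation}
For uniformly bounded fields, $D$ is equivalent to $\langle|\nabla\Psi|^2+(a-A)^2\rangle$, the usual energy-space measure~\cite{AHM} taken per unit area. A PW smoothly cut off in a layer of unit thickness at the wall has $D=O(1/L)$. Adding noise with amplitude and gradient of order $\epsilon$ gives $D=O(1/L+\epsilon^2)$. Note that these perturbations are small on average, but not pointwise.

We call the PW \emph{stable in the mean} if for every $\varepsilon>0$ there is a $\delta>0$, independent of $L$, such that $D(0)\le\delta$ implies $D(\eta)\le\varepsilon$ for all $\eta$.

Below, $C,C_1,\dots$ are constants that depend only on $F$, $A$ and $\Omega$. If $D(0)\le\delta$, the identity $\rho-\rho_0=(a-A)^2+2A(a-A)$ gives
\begin{equation}\label{initial}
|H|\le\delta,\qquad|\langle\rho\rangle-\rho_0|\le\delta+2A\sqrt\delta .
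\end{equation}
The function $U$ vanishes at least quadratically at $\rho_0$, and both $U$ and $p$ behave as positive multiples of $\rho^{m+1}$ at infinity. Hence $U_-=\max(-U,0)$ is bounded, and for all $a\ge0$
\begin{align}
U_-(\rho)&\le C(a-A)^2,\label{Uminus}\\
|p(\rho)-p_0|&\le C\left[\,|a-A|+|U(\rho)|\,\right].\label{pbound}
\end{align}
Since $D=H+2\langle U_-\rangle+\sigma$, Eq.~\eqref{Uminus} yields
\begin{equation}\label{Dsigma}
D(\eta)\le D(0)+C_1\sigma(\eta).
\end{equation}
Thus any growth of $D$ must be visible in the intensity profile.

\subsection{A sufficient condition for stability}

We first use the classical energy method, with a convexity argument of the type found in Ref.~\cite{Visintin}. Suppose that
\begin{equation}\label{maxwell}
\begin{gathered}
U\ge0\ \text{ on }[0,\infty),\\
U>0\ \text{ on }(\rho_0,\infty)\ \text{ or on }[0,\rho_0).
\end{gathered}
\end{equation}
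This says that $\rho_0$ is not interior to a coexistence segment of Maxwell's construction for $G$.

Take the first alternative. Since $U$ grows faster than $\rho$, for each $\theta>0$ there is a $C_\theta$ such that $\max(\rho-\rho_0,0)\le\theta+C_\theta U(\rho)$. Moreover $\langle U\rangle\le H\le\delta$ and $(a-A)^2\le|\rho-\rho_0|$. Therefore
\begin{align}
\sigma&\le2\langle\max(\rho-\rho_0,0)\rangle-\langle\rho-\rho_0\rangle\nonumber\\
&\le2\theta+2C_\theta\delta+\delta+2A\sqrt\delta .
\end{align}
In the second alternative the same bound follows with $\rho_0-\rho$ in place of $\rho-\rho_0$. Here $D=H+\sigma$, so $D\le\varepsilon$ is ensured by choosing first $\theta$ and then $\delta$. Hence \emph{a PW satisfying Eq.~\eqref{maxwell} is stable in the mean}. The proof also applies to periodic and Neumann boundary conditions.

\subsection{Break-up at negative pressure}

We now turn to the balance of the momentum density $\mathbf j=\mathrm{Im}(\bar\Psi\nabla\Psi)$. The tool is the virial identity in a bounded domain, which Kavian~\cite{Kavian} used to study collapse in focusing media. The idea is that a hard wall can push on the field but cannot pull it, so it cannot hold the field under tension.

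Choose a smooth vector field $\mathbf X$ on $\Omega_L$ with
\begin{equation}
\nabla\cdot\mathbf X=1,\qquad\mathbf X\cdot\boldsymbol\nu\ge0\ \text{ on }\partial\Omega_L ,
\end{equation}
where $\boldsymbol\nu$ is the outward normal. If $\Omega$ is star-shaped about the origin, as a centered cube is, take $\mathbf X=\mathbf r/n$. Otherwise take $\mathbf X=L(\nabla h)(\mathbf r/L)$, where $\nabla^2h=1$ in $\Omega$ and $\partial_\nu h=|\Omega|/|\partial\Omega|$. In both cases $|\mathbf X|\le CL$, and the norm of the matrix $\partial_lX_k$ is bounded by a number $b$ independent of $L$. In the first case $b=1/n$.

Let $Q=\langle\mathbf X\cdot\mathbf j\rangle$. One integration by parts and Eq.~\eqref{NLSE} give
\begin{align}
\frac{dQ}{d\eta}&=\mathrm{Im}\left\langle\partial_\eta\bar\Psi\,(2\mathbf X\cdot\nabla\Psi+\Psi)\right\rangle\nonumber\\
&=\mathrm{Re}\left\langle\left(G'(\rho)\bar\Psi-\tfrac12\nabla^2\bar\Psi\right)(2\mathbf X\cdot\nabla\Psi+\Psi)\right\rangle .\label{Qdot}
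\end{align}
The terms containing $G'$ add up to $\langle\mathbf X\cdot\nabla G+\rho G'\rangle=\langle p\rangle$, because $G=0$ at the wall. Next, $-\frac12\langle\Psi\nabla^2\bar\Psi\rangle=\frac12\langle|\nabla\Psi|^2\rangle$. Finally, $\nabla\Psi=\boldsymbol\nu\,\partial_\nu\Psi$ at the wall, so that
\begin{multline}
-\mathrm{Re}\langle\nabla^2\bar\Psi\;\mathbf X\cdot\nabla\Psi\rangle
=\sum_{k,l}\left\langle\partial_lX_k\,\mathrm{Re}(\partial_l\bar\Psi\,\partial_k\Psi)\right\rangle\\
-\tfrac12\langle|\nabla\Psi|^2\rangle-\frac1{2|\Omega_L|}\oint\mathbf X\cdot\boldsymbol\nu\,|\partial_\nu\Psi|^2 .
\end{multline}
The wall term is nonpositive, and we obtain
\begin{equation}\label{virial}
\frac{dQ}{d\eta}\le b\langle|\nabla\Psi|^2\rangle+\langle p(\rho)\rangle .
\end{equation}

Assume now that $p_0<0$ and $D(0)\le\delta\le1$. By Eq.~\eqref{pbound}, the right-hand side of Eq.~\eqref{virial} is at most $p_0+C(\sqrt D+D)\le p_0/2+C_2D$. With Eq.~\eqref{Dsigma} this gives
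\begin{equation}\label{drift}
\frac{dQ}{d\eta}\le-\frac{|p_0|}2+C_2\delta+C_1C_2\,\sigma(\eta).
\end{equation}
So $Q$ decreases at a fixed rate while the intensity stays nearly uniform. However, $Q$ is bounded. The conservation laws give $\langle\rho\rangle\le(A+1)^2$ and $\langle|\nabla\Psi|^2\rangle\le2(1+\max U_-)$, whence
\begin{equation}\label{Qbound}
|Q|\le CL\,\langle\rho\rangle^{1/2}\langle|\nabla\Psi|^2\rangle^{1/2}\le C_3L .
\end{equation}
Averaging Eq.~\eqref{drift} over an interval $I$ of length $|I|$, we find
\begin{equation}
\frac{C_1C_2}{|I|}\int_I\sigma\,d\eta\ge\frac{|p_0|}2-C_2\delta-\frac{2C_3L}{|I|}.
\end{equation}
Set $\delta_0=\min\{1,|p_0|/(8C_2)\}$, $\tau=16C_3/|p_0|$ and $\kappa=|p_0|/(4C_1C_2)$. We have proved our main result.

\emph{If $p_0<0$, there are $\delta_0,\tau,\kappa>0$, independent of $L$, such that every solution with $D(0)\le\delta_0$ satisfies}
\begin{equation}\label{main}
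\frac1{|I|}\int_I\left\langle(|\Psi|-A)^2\right\rangle d\eta\ge\kappa
\end{equation}
\emph{on every interval $I$ with $|I|\ge\tau L$.}

We say that such a PW is \emph{destroyed}. Inputs with arbitrarily small $D(0)$ exist for large $L$, while $\kappa$ is fixed. Stability in the mean therefore requires
\begin{equation}\label{necessary}
\int_0^Aa^2F'(a)\,da\le0 .
\end{equation}

Equation~\eqref{main} holds whatever the sign of $F'(A)$. It applies to all nearby inputs, so no preparation of the beam avoids it. It also holds on arbitrarily late intervals, so the uniform state is never restored for long.

\subsection{The exact threshold}

Suppose that $G(\rho)/\rho$ attains its global minimum at $\rho_*=A_*^2>0$, and that $F'(a)<0$ for $a\ge A_*$. Since
\begin{equation}\label{Goverrho}
(G/\rho)'=p/\rho^2,
\end{equation}
we have $p(\rho_*)=0$, and the minimum value is $G'(\rho_*)$. Hence
\begin{equation}\label{W}
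W(\rho)\equiv G(\rho)-G'(\rho_*)\rho\ge0,
\end{equation}
with $W(\rho_*)=W'(\rho_*)=0$.

Let $\rho_0\ge\rho_*$. Then $U=W-\ell$, where $\ell$ is the tangent line to $W$ at $\rho_0$. On $[\rho_*,\infty)$ the function $W$ is strictly convex, so $U>0$ there except at $\rho_0$. The line $\ell$ is nondecreasing and $\ell(\rho_*)\le0$, so $U\ge W\ge0$ on $[0,\rho_*]$. If $\rho_0>\rho_*$, then $\ell(\rho_*)<0$ and $U>0$ on that interval. Thus Eq.~\eqref{maxwell} holds for all $A\ge A_*$.

Now consider any response for which there is an $A_*>0$ with
\begin{equation}\label{class}
\begin{gathered}
p(a^2)<0\ \text{ for }0<a<A_*,\qquad p(A_*^2)=0,\\
F'(a)<0\ \text{ for }a\ge A_* .
\end{gathered}
\end{equation}
By Eq.~\eqref{Goverrho}, the preceding argument applies for $A\ge A_*$, while Eq.~\eqref{main} applies for $A<A_*$. \emph{For these responses the PW is stable in the mean if and only if}
\begin{equation}\label{threshold}
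A\ge A_*,\qquad\text{that is,}\quad\int_0^Aa^2F'(a)\,da\le0,
\end{equation}
\emph{and it is destroyed otherwise.}

The class~\eqref{class} contains every response with $F'>0$ below some $A_1>0$ and $F'<0$ above it. By Eq.~\eqref{p0}, $A_*$ is then strictly larger than the linear threshold $A_1$.

\section{Application to CQ and HOKE responses}

\subsection{Cubic nonlinearity}

For the defocusing Kerr response $F=-|\Psi|^2$ we have $U=(\rho-\rho_0)^2/2$. Every PW is stable in the mean, and the linear and nonlinear criteria agree.

\subsection{Cubic-quintic nonlinearity}

For $F=|\Psi|^2-|\Psi|^4$,
\begin{equation}
G=-\frac{\rho^2}2+\frac{\rho^3}3,\qquad p=-\frac{\rho^2}2+\frac{2\rho^3}3 .
\end{equation}
The linear window is $A^2>1/2$. By Eq.~\eqref{threshold}, the PW is stable in the mean exactly when $A^2\ge3/4$. This is also the range in which the energy is coercive~\cite{KMV1}, so the loss of coercivity corresponds to a true instability.

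In a star-shaped guide the strength of the break-up can be made explicit. Let $E=\langle\frac12|\nabla\Psi|^2+G\rangle$ be the conserved energy. As $b\le1$ and $p=2G+\rho^2/2$, Eq.~\eqref{virial} gives $dQ/d\eta\le2E+\langle\rho^2\rangle/2$. Since $Q$ is bounded, the long-run average of $\langle\rho^2\rangle$ is at least $-4E$. By Eq.~\eqref{initial}, $E=G(\rho_0)+O(\sqrt\delta)$. The scintillation index $S=\langle\rho^2\rangle/\langle\rho\rangle^2-1$ therefore obeys
\begin{equation}
\liminf_{T\to\infty}\frac1T\int_0^TS\,d\eta\ge1-\frac43A^2-O(\sqrt\delta).
\end{equation}
The leading term equals $1/3$ at the edge of the linear window and vanishes at $A_*$.

\subsection{Higher-order Kerr nonlinearity}

For $F=\rho-\rho^2+f_6\rho^3-f_8\rho^4$, with $f_6,f_8>0$, we have $p'=-\rho\,g(\rho)$ and $p=-\rho^2q(\rho)$, where
\begin{align}
g(\rho)&=1-2\rho+3f_6\rho^2-4f_8\rho^3,\\
q(\rho)&=\tfrac12-\tfrac23\rho+\tfrac34f_6\rho^2-\tfrac45f_8\rho^3 .
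\end{align}
The linear windows are given by $g(A^2)<0$, whereas the PW is destroyed whenever $q(A^2)>0$. The zeros of $q$ give the limiting amplitudes of flat-top solitons~\cite{ultra}. We discuss three examples, the first two taken from Ref.~\cite{NTN}. The quoted amplitudes are rounded values obtained from the roots of these cubics.

i) $f_6=2.8$, $f_8=3.9$, the values for oxygen. Here $g$ is decreasing and the linear window is $A>0.725$. The root of $q$ is $\rho_*=0.697$. The PW is stable in the mean if and only if $A\ge A_*=0.835$. The threshold intensity is about $32\%$ higher than the linear one.

ii) $f_6=0.3$, $f_8=0.02$. The linear windows are $0.846<A<1.435$ and $A>2.911$. The roots of $q$ correspond to $A=1.087$, $1.601$ and $3.212$, so the PW is destroyed for
\begin{equation}
A<1.087\qquad\text{and}\qquad1.601<A<3.212 .
\end{equation}
Both windows lose their lower part. The two local minima of $G/\rho$, at $A=1.087$ and $3.212$, have values $-0.24$ and $-6.7$. The second is the global one, so by Sec.~II\,D all PWs with $A\ge3.212$ are stable in the mean. The upper window is thus determined exactly.

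In the rest of the lower window, $1.087<A<1.435$, the PW is not destroyed. This follows from a classical truncation argument for stationary states~\cite{Hess,CS}. The reasoning of Sec.~II\,D, restricted to $[0,\rho_0]$, shows that $U>0$ on $[0,\rho_0)$. Minimize
\begin{equation}
\left\langle\tfrac12|\nabla u|^2+U(\min\{u^2,\rho_0\})\right\rangle
\end{equation}
over real $u\in H^1_0(\Omega_L)$. The potential is bounded, nonnegative and $C^1$, so a minimizer exists. Replacing $u$ by $\min\{|u|,A\}$ does not increase the functional, so we may take $0\le u\le A$. The Euler--Lagrange equation then says that $ue^{iF(A)\eta}$ solves Eq.~\eqref{NLSE}. Comparison with a cut-off PW gives $H=O(1/L)$. Since $(u-A)^2\le\theta+C_\theta U(u^2)$ for every $\theta>0$, this stationary solution has $D\to0$ as $L\to\infty$.

Hence $1.087$ is the exact boundary of destruction in the lower window. The PWs with $1.087\le A<1.435$ violate Eq.~\eqref{maxwell} because of the high-intensity phase, and we do not know whether they are stable in the mean.

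iii) $f_6=0.32$, $f_8=0.01$. Now $g(0)=1$, $g(1)=-0.08$ and $g(2)=0.52$. Thus $g$ has three positive roots $\rho_1<1<\rho_2<2<\rho_3$, and the linear theory again predicts two windows. However, on $[0,2]$,
\begin{equation}
q(\rho)\ge\tfrac12-\tfrac23\rho+0.224\rho^2>0,
\end{equation}
because the discriminant $4/9-0.448$ is negative. So $p$ is negative on $(0,2]$, decreases on $[2,\rho_3]$ and increases afterwards. Equation~\eqref{class} holds with $A_*^2>\rho_3$, and \emph{the whole lower window disappears}. The inequalities are strict, so the same happens in an open region of the $(f_6,f_8)$ plane.

\section{The nonlinear stage of the break-up}

\subsection{Size of the dark region}

Consider a response of the class~\eqref{class} slightly below threshold, with $\rho_0=(1-s)\rho_*$ and $s>0$ small. Such a PW is linearly stable. Let $\phi(\eta)$ be the fraction of $\Omega_L$ where $\rho<\rho_*/2$, and assume $D(0)\le s^4$, so that $\phi(0)=O(s^4)$. In this subsection the constants depend only on $F$ and $\Omega$.

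Put $c^2=p'(\rho_*)=\rho_*W''(\rho_*)>0$. By Eq.~\eqref{initial}, $\langle\rho\rangle=\rho_0+O(s^2)$, and
\begin{align}
\left\langle\tfrac12|\nabla\Psi|^2+W\right\rangle&=H+W(\rho_0)+W'(\rho_0)\langle\rho-\rho_0\rangle\nonumber\\
&=\tfrac12c^2\rho_*s^2+O(s^3).\label{budget}
\end{align}
By Eq.~\eqref{Goverrho}, $W$ vanishes only at $0$ and $\rho_*$, and $W'(0)>0$. Let $\chi(\rho)$ equal $1$ for $\rho<\rho_*/2$ and $0$ otherwise. Then, for all $\rho\ge0$,
\begin{gather}
\left|\chi-1+\frac\rho{\rho_*}-\frac{p}{c^2\rho_*}\right|\le CW,\label{chi}\\
p\le c\sqrt{2\rho_*W}+CW .\label{pW}
\end{gather}
Near $\rho_*$, both follow from the expansions $p=c^2y+O(y^2)$ and $W=c^2y^2/(2\rho_*)+O(y^3)$, with $y=\rho-\rho_*$. Near $0$ the left-hand sides are $O(\rho)$, and at infinity they are $O(\rho^{m+1})$, so they are $O(W)$ in both regions. Elsewhere $W$ has a positive lower bound.

Averaging Eq.~\eqref{chi} and using Eq.~\eqref{budget}, we get
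\begin{equation}
\phi=s+\frac{\langle p\rangle}{c^2\rho_*}+O(s^2).
\end{equation}
Equations~\eqref{pW} and \eqref{budget}, with $\langle\sqrt W\rangle\le\langle W\rangle^{1/2}$, give $\langle p\rangle\le c^2\rho_*s+Cs^2$. In the other direction, Eq.~\eqref{budget} gives $\langle|\nabla\Psi|^2\rangle\le Cs^2$, so the first inequality in Eq.~\eqref{Qbound} yields $|Q|\le CLs$. By Eq.~\eqref{virial}, the average of $\langle p\rangle$ over $I$ is then at least $-Cs^2-CLs/|I|$. Therefore, \emph{for every $\eta$ and every interval $I$,}
\begin{equation}\label{lever}
\begin{gathered}
\phi(\eta)\le2s+Cs^2,\\
\frac1{|I|}\int_I\phi\,d\eta\ge s-Cs\left(s+\frac L{|I|}\right).
\end{gathered}
\end{equation}
The number $s=1-A^2/A_*^2$ is the void fraction prescribed by the thermodynamic lever rule. To leading order, the conservative dynamics produces at least this fraction on average, and never more than twice as much. No assumption of thermalization is needed.

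\subsection{Media without walls}

A phase step of $\pi$ can play the role of the wall. Take a solution in a cube of side $L$ whose input is even about the midplanes of the cube. By uniqueness it remains even. Extending it by odd reflection across the faces gives a solution of period $2L$, with the same $D$ and $\sigma$. It also satisfies Neumann conditions on a cube of side $L$ bounded by midplanes, again with the same $D$ and $\sigma$.

Consequently, \emph{condition~\eqref{necessary} and the stability threshold~\eqref{threshold} also hold for periodic and Neumann boxes}. The latter are the boxes used in the simulations of Ref.~\cite{NTN}. In these geometries the break-up is asserted for inputs with the above odd symmetry, since the exact PW is itself a solution.

On the infinite line one step is enough. Let $n=1$, and let $\Psi$ be odd in $x$, with $\partial_x\Psi(0)\in H^1$ and
\begin{equation}
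\mathcal D=\int_0^\infty\left[\tfrac12|\partial_x\Psi|^2+|U|+(a-A)^2\right]dx<\infty .
\end{equation}
An example of input is $A\tanh x$. We work in the usual class~\cite{Zhidkov,Gallo}, where $e^{-iF(A)\eta}\Psi(\eta)-\Psi(0)$ is continuous in $H^2$ and $C^1$ in $L^2$, and $\int(\frac12|\partial_x\Psi|^2+U)\,dx$ is conserved.

Suppose $p_0<0$. For $T>0$, put $X=e^{-x/T}$ and $P=\int_0^\infty Xj\,dx$. The computation~\eqref{Qdot}, with multiplier $2X\partial_x\Psi+X'\Psi$, gives
\begin{multline}
\frac{dP}{d\eta}=\tfrac12|\partial_x\Psi|^2\big|_{x=0}-\tfrac14\int_0^\infty X'''\rho\,dx\\
+\int_0^\infty X'\left(|\partial_x\Psi|^2+p\right)dx .
\end{multline}
The first two terms are nonnegative, and $\int_0^\infty X'dx=-1$. Let $M=T^{-1}\max_{0\le\eta\le T}\mathcal D$. Equation~\eqref{pbound}, the bound $|j|\le(A+|a-A|)|\partial_x\Psi|$ and the Cauchy--Schwarz inequality give, on $[0,T]$,
\begin{equation}
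\begin{gathered}
dP/d\eta\ge|p_0|-C(\sqrt M+M),\\
|P|\le CT(\sqrt M+M).
\end{gathered}
\end{equation}
Integrating over $[0,T]$ we obtain $|p_0|\le3C(\sqrt M+M)$, so $M$ has a positive lower bound depending only on $F$ and $A$. As in Eq.~\eqref{Dsigma}, $\mathcal D(\eta)\le\mathcal D(0)+C_1\int_0^\infty(a-A)^2dx$. Hence, \emph{if $p_0<0$, there is a $\kappa'>0$ such that every odd finite-energy solution on $[0,T]$ satisfies}
\begin{equation}\label{line}
\max_{0\le\eta\le T}\int_0^\infty(|\Psi|-A)^2dx\ge\kappa'T-C\,\mathcal D(0).
\end{equation}
No smallness of the input is required. In the CQ model with $1/2<A^2<3/4$, every such solution is therefore unbounded in the energy space, although the background is linearly stable. By contrast, for $A>A_*$ in the class~\eqref{class}, Sec.~II\,D and $U''(\rho_0)>0$ give $(a-A)^2\le CU$, and so $\mathcal D(\eta)\le C\mathcal D(0)$ for all $\eta$.

\section{Conclusions}

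The linear condition $F'(A)<0$ does not guarantee that a plane wave survives perturbations that are small per unit area. Its pressure must also be nonnegative. We have proved that negative pressure destroys every nearly uniform field in a wide hard-wall guide, and that phase steps have the same effect without walls. For all responses of the class~\eqref{class}, including the CQ model and the HOKE model for oxygen, the exact stability threshold is the flat-top soliton amplitude $A_*$. In HOKE media with two linear windows, both can be shortened and the lower one can vanish.

For general responses our necessary condition~\eqref{necessary} and sufficient condition~\eqref{maxwell} do not coincide. The stability in the mean of linearly stable waves that satisfy the first but not the second remains open.

\begin{thebibliography}{99}

\bibitem{BT} V. I. Bespalov and V. I. Talanov, JETP Lett. \textbf{3}, 307 (1966).

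\bibitem{NTN} D. Novoa, D. Tommasini, and J. A. N\'ovoa-L\'opez, \emph{Modulational instability windows in the nonlinear Schr\"odinger equation involving higher-order Kerr responses}, Phys. Rev. E \textbf{91}, 012904 (2015).

\bibitem{Loriot} V. Loriot, E. Hertz, O. Faucher, and B. Lavorel, Opt. Express \textbf{17}, 13429 (2009).

\bibitem{Zhidkov} P. E. Zhidkov, \emph{Korteweg--de Vries and Nonlinear Schr\"odinger Equations: Qualitative Theory}, Lecture Notes in Mathematics 1756 (Springer, 2001).

\bibitem{AHM} P. Antonelli, L. E. Hientzsch, and P. Marcati, arXiv:2301.00751.

\bibitem{KMV2} R. Killip, J. Murphy, and M. Visan, arXiv:1702.04413.

\bibitem{KMV1} R. Killip, J. Murphy, and M. Visan, arXiv:1506.06151.

\bibitem{KOPV} R. Killip, T. Oh, O. Pocovnicu, and M. Visan, arXiv:1112.1354.

\bibitem{JR} C. Josserand and S. Rica, Phys. Rev. Lett. \textbf{78}, 1215 (1997).

\bibitem{Michinel} H. Michinel \emph{et al.}, Phys. Rev. E \textbf{65}, 066604 (2002).

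\bibitem{Barashenkov} I. V. Barashenkov, A. D. Gocheva, V. G. Makhankov, and I. V. Puzynin, Physica D \textbf{34}, 240 (1989).

\bibitem{deBouard} A. de Bouard, SIAM J. Math. Anal. \textbf{26}, 566 (1995).

\bibitem{JPR} C. Josserand, Y. Pomeau, and S. Rica, Phys. Rev. Lett. \textbf{75}, 3150 (1995).

\bibitem{Berloff} N. G. Berloff, arXiv:0801.2964.

\bibitem{Bourgain} J. Bourgain, Geom. Funct. Anal. \textbf{3}, 107 (1993).

\bibitem{Anton} R. Anton, arXiv:math/0512639.

\bibitem{Visintin} A. Visintin, Commun. Partial Differ. Equ. \textbf{9}, 439 (1984).

\bibitem{Kavian} O. Kavian, Trans. Am. Math. Soc. \textbf{299}, 193 (1987).

\bibitem{ultra} D. Novoa, D. Tommasini, and H. Michinel, Europhys. Lett. \textbf{98}, 44003 (2012).

\bibitem{Hess} P. Hess, Commun. Partial Differ. Equ. \textbf{6}, 951 (1981).

\bibitem{CS} Ph. Cl\'ement and G. Sweers, Ann. Scuola Norm. Sup. Pisa Cl. Sci. \textbf{14}, 97 (1987).

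\bibitem{Gallo} C. Gallo, Commun. Partial Differ. Equ. \textbf{33}, 729 (2008).

\end{thebibliography}

\end{document}
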